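\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{lemmaA}{Algebraic Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title{Real K\"ahler Submanifolds\\ in Codimension Less Than $4n/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a K\"ahler manifold of complex dimension $n$, with positive Ricci curvature or positive holomorphic sectional curvature, be isometrically immersed in Euclidean space with codimension $p<4n/3$. We prove that, locally on an open dense set, it is a holomorphic submanifold of a product of at least $4n-3p$ convex surfaces and a K\"ahler manifold of complex dimension at most $3(p-n)$. The threshold $4n/3$ and the last bound are optimal. The proof rests on a sharp splitting of the second fundamental form that holds for all real K\"ahler submanifolds.
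\end{abstract}

\section{Introduction}

We study isometric immersions $f:M^{2n}\to\R^{2n+p}$ of K\"ahler manifolds of complex dimension $n$, known as \emph{real K\"ahler submanifolds} of codimension $p$. How much can be said about them depends on $p$. Hypersurfaces were classified by Dajczer and Gromoll \cite{DG1}. In the next few codimensions the main results are extension theorems: unless the relative nullity is large, $M^{2n}$ is a holomorphic submanifold of a larger real K\"ahler submanifold. This was proved for $p=3$ in \cite{DG2}, for $p=4$ by Yan and Zheng \cite{YZ}, and for $p\le6$ by de Carvalho and Guimar\~aes \cite{CG}. Chion and Dajczer \cite{CD1,CD2} have results up to $p=11$.

The extension theorems belong to the range $p<n$. There the $(1,1)$ part $H$ of the second fundamental form has a kernel, since its rank is at most $p$ \cite{FHZ}. Florit, Hui and Zheng \cite{FHZ} treated the borderline case (see also \cite{FZ}). They showed that positive Ricci curvature or positive holomorphic sectional curvature forces $p\ge n$, and that for $p=n$ the submanifold is a product of $n$ surfaces in $\R^3$. We know of no structure theorem under these hypotheses for $p>n$. Two new kinds of examples appear almost at once. The complex quadric $Q_3$ of oriented planes in $\R^5$ lies in $\Lambda^2\R^5$, with $n=3$ and $p=4$. Holomorphic hypersurfaces of $(\Sp^2)^{n+1}\subset\R^{3n+3}$ give irreducible examples in every dimension, with $p=n+3$.

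We have two aims. The first is to describe the second fundamental form when the codimension exceeds the rank of $H$. No curvature assumption is needed for this.

\begin{theoremA}
Let $f:M^{2n}\to\R^{2n+p}$ be a real K\"ahler submanifold, and let $r$ be the complex rank of $H$ at a point. Then there are at least $4r-3p$ orthonormal normal vectors at that point, each with a shape operator that has nonzero trace and vanishes on a complex hyperplane.
\end{theoremA}

The second aim is to integrate this splitting. The outcome is that holomorphic submanifolds of products describe the whole range $n\le p<4n/3$.

\begin{theoremB}
Let $f:M^{2n}\to\R^{2n+p}$ be a real K\"ahler submanifold with positive Ricci curvature or positive holomorphic sectional curvature, and assume that $p<4n/3$. Then each point of an open dense subset of $M^{2n}$ has a neighborhood $U$ with a holomorphic isometric embedding
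$$U\longrightarrow\Sigma_1\times\dots\times\Sigma_j\times M',$$
where:
\begin{enumerate}[(i)]
\item the $\Sigma_i\subset\R^3$ are surfaces of positive Gauss curvature, and $j\ge4n-3p$;
\item $M'$ is a K\"ahler manifold of complex dimension at most $3(p-n)$;
\item the complex codimension of $U$ in the product is at most $(p-n)/2$.
\end{enumerate}
\end{theoremB}

\begin{remark}
The products $(Q_3)^a\times(\Sp^2)^b$ have $4n-3p=b$ and $3(p-n)=3a$. We show in Proposition \ref{sharp} that for them $M'$ cannot be made smaller, however many surfaces are allowed. So (ii) is optimal for all $n\le p\le4n/3$, and at $p=4n/3$ no reduction of dimension is possible. The same examples show that Theorem A is optimal.
\end{remark}

By (iii), $U$ is itself a Riemannian product if $p\le n+1$. For $p=n$ we recover the local intrinsic part of the theorem of \cite{FHZ}. Theorem B is a special case of Theorem \ref{general}, which applies to every real K\"ahler submanifold. The conclusions are local, and they concern the metric of $M^{2n}$. We do not claim that $f$ splits or extends, since $f$ can always be composed with a bending of the ambient space.

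When $p=r$, one can diagonalize $H$ completely, as in \cite{FHZ}. When $p>r$ this fails. We use instead a decomposition modeled on the restricted roots of a symmetric space. It is obtained from the regular elements and the simultaneous diagonalization of Moore's theory of flat bilinear forms \cite{Mo}. We then select a family of normal directions that is sufficiently independent, in the spirit of the $s$-nullity conditions of do Carmo and Dajczer \cite{dCD}. The surfaces come from a de Rham type argument, applied to a bundle larger than $TM$.

Section \ref{prelim} collects notation and the basic equations. Theorem A is proved in Section \ref{pointwise}. In Section \ref{local} we build the parallel subbundles that give Theorem B, and we check its sharpness.

\section{Preliminaries}\label{prelim}

We first recall what the K\"ahler condition says about the second fundamental form. Next we derive the root decomposition, and finally we write down the structure equations.

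\subsection{The complexified second fundamental form}

Let $V=T^{1,0}_xM$ and let $N$ be the normal space at $x$. We extend the metric and the second fundamental form $\alpha$ complex bilinearly. For $X,Y\in V$ put
$$H(X,\ov Y)=\alpha(X,\ov Y),\qquad S(X,Y)=\alpha(X,Y).$$
A superscript denotes a normal component, as in $H^\xi=\la H,\xi\ra$. Since $R(X,Z)=0$ for $X,Z\in V$, the Gauss equation gives the symmetries used in \cite{FHZ,YZ,CG}:
\begin{align}
\la H(X,\ov Y),H(Z,\ov W)\ra&=\la H(Z,\ov Y),H(X,\ov W)\ra,\label{G1}\\
\la H(X,\ov Y),S(Z,W)\ra&=\la H(Z,\ov Y),S(X,W)\ra.\label{G2}
\end{align}
A vector valued Hermitian form that satisfies \eqref{G1} will be called \emph{flat}. The \emph{rank} of $H$ is $r=n-\dim\ker H$, where $\ker H=\{X:H(X,\cdot)=0\}$. The span of $H$ is invariant under conjugation, so it equals $N_1\otimes\C$ for a subspace $N_1\subset N$. We write
$$N=N_1\oplus N_0\quad\text{(orthogonal sum)},\qquad h=\dim N_1,\qquad q=\dim N_0=p-h,$$
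and we denote by $\alpha_0$ and $S_0$ the components in $N_0$.

The bisectional curvature is
\begin{equation}\label{bis}
\B(X,Y)=\la R(Y,\ov Y)X,\ov X\ra=|H(X,\ov Y)|^2-|S(X,Y)|^2.
\end{equation}
We call $X\in V$ \emph{nonpositive} if $\B(X,Y)\le0$ for all $Y\in V$. Every vector of $\ker H$ is nonpositive. If the Ricci curvature or the holomorphic sectional curvature is positive, then $0$ is the only nonpositive vector.

\subsection{Roots of a flat Hermitian form}

\begin{lem}\label{roots}
Let $H$ be a flat Hermitian form on an $n$-dimensional complex space $V$. There exist a real subspace $\fa\subset V$, a vector $X_0\in\fa$, orthonormal vectors $e_1,\dots,e_m\in N_1$ and real linear forms $\rho_1,\dots,\rho_m$ on $\fa$ such that $\dim_\R\fa+m=2n$ and
\begin{equation}\label{rootdec}
H(Z,\ov Y)=\sum_{a=1}^m\rho_a(Y)\,H^{e_a}(Z,\ov X_0)\,e_a\qquad\text{for }Y\in\fa,\ Z\in V.
\end{equation}
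\end{lem}

\begin{proof}
Regard $V$ as a real space, and consider the skew form $\omega(X,Y)=\operatorname{Im}H(X,\ov Y)$ with values in $N_1$. In coordinates, $2i\omega=\sum H_{j\bar k}\,dz^j\wedge d\bar z^k$. Hence \eqref{G1} says that $\la\omega\wedge\omega\ra=0$, that is,
\begin{equation}\label{cyc}
\la\omega(X,Y),\omega(Z,W)\ra+\la\omega(Y,Z),\omega(X,W)\ra+\la\omega(Z,X),\omega(Y,W)\ra=0.
\end{equation}
Choose $X_0$ so that $\omega(X_0,\cdot)$ has the largest possible rank $m$. Let $\fa$ be the kernel of this map and $L$ its image.

For $Y\in\fa$ we have $\omega(X_0+\varepsilon Z,Y)=\varepsilon\,\omega(Z,Y)$. The image of $\omega(X_0+\varepsilon Z,\cdot)$ tends to $L$ as $\varepsilon\to0$, so $\omega(V,\fa)\subset L$. For $X,Y\in\fa$ and $Z=X_0$, equation \eqref{cyc} shows that $\omega(X,Y)\perp L$. Therefore $\omega(\fa,\fa)=0$, and each $Y\in\fa$ defines an endomorphism $T_Y$ of $L$ by $T_Y\omega(Z,X_0)=\omega(Z,Y)$.

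Now \eqref{cyc} gives $T_X^*T_Y=T_Y^*T_X$ for $X,Y\in\fa$. Since $T_{X_0}$ is the identity, the $T_Y$ are symmetric and commute. Take an orthonormal basis of $L$ with $T_Ye_a=\rho_a(Y)e_a$. Then \eqref{rootdec} follows from $H(Z,\ov Y)=\omega(iZ,Y)+i\omega(Z,Y)$.
\end{proof}

\subsection{The structure equations}

For a normal field $\eta$, the Codazzi equation says that
\begin{equation}\label{cod}
C_\eta(u,v,w)=(\nabla_u\alpha^\eta)(v,w)-\la\alpha(v,w),\nabla^\perp_u\eta\ra
\end{equation}
is symmetric in $u,v,w\in TM\otimes\C$.

Suppose that $h$ is constant. Consider the subbundle
$$E=TM\oplus N_0$$
of the trivial bundle $\R^{2n+p}$, with the metric connection $D$ obtained by orthogonal projection. For a section $\eta$ of $N_1=E^\perp$, let $\beta_\eta$ be the $E$-component of $d\eta$. It is an $E$-valued $1$-form, and its tangent part is $-A_\eta$, where $A_\eta$ is the shape operator. Let $\{\eta_a\}$ be an orthonormal frame of $N_1$ and let $e$ be a section of $E$. The $E$-components of $d^2\eta=0$ and $d^2e=0$ read
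\begin{align}
d^D\beta_\eta&=\sum_a\la d\eta,\eta_a\ra\wedge\beta_{\eta_a},\label{str}\\
R^De&=-\sum_a\la e,\beta_{\eta_a}\ra\wedge\beta_{\eta_a}.\label{curv}
\end{align}
Comparing \eqref{curv} with the Gauss equation, we get for tangent vectors
\begin{equation}\label{gauss}
\begin{split}
\la R(u,v)w,w'\ra={}&\la R^D(u,v)w,w'\ra\\
&+\la\alpha_0(u,w'),\alpha_0(v,w)\ra-\la\alpha_0(u,w),\alpha_0(v,w')\ra.
\end{split}
\end{equation}

\section{Pointwise splitting}\label{pointwise}

In this section we work at one point and prove Theorem A. The constant $4/3$ comes from the following lemma.

\begin{lemmaA}
Let $H$ be a flat Hermitian form of rank $r$ whose span has dimension $h$. If no component $H^\xi$, with $\xi\in N_1$, has rank one, then $3h\ge4r$.
\end{lemmaA}

\begin{proof}
Passing to $V/\ker H$, we may assume that $\ker H=0$ and $r=n\ge1$. Apply Lemma \ref{roots}, and put
$$\ell_a(Z)=H^{e_a}(Z,\ov X_0),\qquad c_a=\ell_a(X_0)\in\R.$$
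For $Y\in\fa$, equation \eqref{rootdec} with $Z=X_0$ and Hermitian symmetry give $\ell_a(Y)=c_a\rho_a(Y)$. Hence
\begin{equation}\label{HYY}
H(Y,\ov Y)=\sum_ac_a\rho_a(Y)^2e_a.
\end{equation}
By \eqref{G1},
\begin{equation}\label{norm}
|H(Z,\ov Y)|^2=\la H(Y,\ov Y),H(Z,\ov Z)\ra.
\end{equation}
Substituting \eqref{rootdec} and \eqref{HYY}, we find for all $Y\in\fa$ and $Z\in V$ that
\begin{equation}\label{quad}
\sum_aq_a(Z)\,\rho_a(Y)^2=0,\qquad\text{where }\ q_a(Z)=|\ell_a(Z)|^2-c_aH^{e_a}(Z,\ov Z).
\end{equation}

Let $I$ be the set of indices for which $q_a$ is not identically zero. If $c_a\ne0$, then $a\in I$, since otherwise $H^{e_a}$ would have rank one. Consider the map
$$\fa\to\R^I,\qquad Y\mapsto(\rho_a(Y))_{a\in I}.$$
If $Y$ is in its kernel, then $H(Y,\ov Y)=0$ by \eqref{HYY}, and so $Y=0$ by \eqref{norm}. Thus the map is injective.

Fix $Z$ with $q_a(Z)\ne0$ for all $a\in I$. By \eqref{quad}, the image of $\fa$ is isotropic for a nondegenerate quadratic form on $\R^I$. Therefore $2\dim\fa\le|I|\le m$, and
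$$4n=2\dim\fa+2m\le3m\le3h.\qedhere$$
\end{proof}

We now split off components of rank one, and keep only a family of them with few linear relations.

\begin{pro}\label{select}
There are a finite set $G$, orthonormal vectors $\xi_t\in N_1$ and covectors $\lambda_t\in V^*$, for $t\in G$, such that
$$H(X,\ov Y)=\sum_{t\in G}\lambda_t(X)\ov{\lambda_t(Y)}\,\xi_t+H_*(X,\ov Y).$$
Here $H_*$ is the component of $H$ in the orthogonal complement $N_*$ of the $\xi_t$ in $N_1$. Its kernel $K=\ker H_*$ satisfies:
\begin{enumerate}[(i)]
\item for each nonempty $I\subset G$, the covectors $\lambda_t|_K$, $t\in I$, span a space of dimension greater than $\frac34|I|$;
\item $|G|\ge\dim K-(n-r)\ge4r-3h$.
\end{enumerate}
Moreover, $h\ge r$.
\end{pro}

\begin{proof}
Suppose that $H^\xi$ has rank one for a unit vector $\xi$. After changing the sign of $\xi$ if necessary, $H^\xi=\lambda\otimes\bar\lambda$. This form is flat, and hence so is $H-H^\xi\xi$. We repeat the step as long as possible. This produces orthonormal vectors $\xi_t$, $t\in G_0$, and a remainder to which the Algebraic Lemma applies. The kernel $K_0$ of the remainder therefore satisfies
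$$4\dim K_0\ge4n-3(h-|G_0|).$$
In particular $r\le|G_0|+n-\dim K_0\le h$.

For $G\subset G_0$ put
$$K_G=K_0\cap\bigcap_{t\in G_0\setminus G}\ker\lambda_t,\qquad\Phi(G)=4\dim K_G-3|G|.$$
Choose $G$ of least cardinality among the subsets that maximize $\Phi$. Then $K=K_G$ is the kernel of $H_*$, and the inequality $\Phi(G\setminus I)<\Phi(G)$ is (i).

Let $k=\dim K-(n-r)$. Since $\ker H=K\cap\bigcap_{t\in G}\ker\lambda_t$, we have $|G|\ge k$. Thus
$$4n-3h\le\Phi(G_0)\le\Phi(G)\le k+4(n-r),$$
which gives (ii).
\end{proof}

By (i), each $\lambda_t$ is nonzero on $K$ and any two of them are independent. The next lemma uses (i) to separate the terms of a sum.

\begin{lem}\label{sep}
Let $(K',G')$ be either $(K,G)$ or $(K\cap\ker\lambda_t,\,G\setminus\{t\})$ for some $t\in G$. Let $U\subset V$ be a complex subspace containing $K'$.
\begin{enumerate}[(a)]
\item If $c_s\in\C$ and $\sum_{s\in G'}c_s\lambda_s(X)\ov{\lambda_s(Z)}=0$ for all $X,Z\in K'$, then every $c_s$ is zero.
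\item If $\varphi_s\in U^*$ and $\sum_{s\in G'}(\varphi_s\wedge\lambda_s)(X,Y)\ov{\lambda_s(Z)}=0$ for all $X,Y\in U$ and $Z\in K'$, then every $\varphi_s$ is a multiple of $\lambda_s|_U$.
\end{enumerate}
\end{lem}

\begin{proof}
For $I\subset G'$, let $d(I)$ be the dimension of the span of the $\lambda_s|_{K'}$, $s\in I$. We have
\begin{equation}\label{rate}
4d(I)\ge3|I|.
\end{equation}
In the first case this follows at once from Proposition \ref{select}(i). In the second, that statement applied to $I\cup\{t\}$ gives $4(d(I)+1)\ge3(|I|+1)+1$.

For (a), let $I=\{s:c_s\ne0\}$. The image of $K'$ in $\C^I$ is orthogonal to its conjugate under a nondegenerate bilinear form. So $2d(I)\le|I|$, and $I$ is empty by \eqref{rate}.

For (b), let $I$ be the set of $s$ with $\varphi_s\wedge\lambda_s\ne0$ on $U$. By hypothesis these $2$-forms satisfy $d(I)$ independent linear relations. So they are spanned by at most $|I|-d(I)$ of them. Each is decomposable, hence their common kernel has codimension at most $2(|I|-d(I))$ in $U$. Every $\lambda_s$ with $s\in I$ vanishes on this kernel. Therefore $d(I)\le2(|I|-d(I))$, and again $I$ is empty by \eqref{rate}.
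\end{proof}

We write $\alpha^t=\alpha^{\xi_t}$, $S^t=S^{\xi_t}$ and $A_t=A_{\xi_t}$, and we denote by $\alpha_*$ and $S_*$ the components in $N_*$.

\begin{pro}\label{Spart}
There are numbers $\mu_t\in\C$ with $S^t=\mu_t\,\lambda_t\otimes\lambda_t$. Moreover, $\alpha_*(K\oplus\ov K,\cdot)=0$.
\end{pro}

\begin{proof}
For $Y\in K$, equation \eqref{G2} becomes
$$\sum_{t\in G}\big(\lambda_t\wedge S^t(\cdot,W)\big)(X,Z)\,\ov{\lambda_t(Y)}=0.$$
By Lemma \ref{sep}(b), $S^t(\cdot,W)$ is a multiple of $\lambda_t$. As $S^t$ is symmetric, this proves the first assertion.

The components along the $\xi_t$ now satisfy \eqref{G2} by themselves, and so the pair $(H_*,S_*)$ does too. Taking $Z\in K$, we see that $S_*(Z,W)$ is orthogonal to the span of $H_*$, which is $N_*\otimes\C$. Hence $S_*(K,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Extend $\lambda_t$ by zero on $\ov V$. By Propositions \ref{select} and \ref{Spart}, for every real tangent vector $v$,
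\begin{equation}\label{At}
\alpha^t(v,v)=2|\lambda_t(v)|^2+2\operatorname{Re}\big(\mu_t\lambda_t(v)^2\big).
\end{equation}
So $A_t$ has positive trace and vanishes on a complex hyperplane. There are $|G|\ge4r-3h\ge4r-3p$ such normal vectors.
\end{proof}

\begin{remark}
The shape operators of $Q_3\subset\Lambda^2\R^5$ are the Hermitian matrices $aI+iB$ on $\C^3$, with $a$ real and $B$ real and skew. Their eigenvalues have the form $a$, $a+b$, $a-b$, so none has rank one. Thus the Algebraic Lemma and Theorem A are optimal.
\end{remark}

\section{Local splitting}\label{local}

We now let the point vary. In local unitary and orthonormal frames, the conditions of Proposition \ref{select} are semialgebraic in $\alpha$ and in the data $\xi_t,\lambda_t$. So the data can be chosen as a semialgebraic function of $\alpha$. Such a function is smooth on each stratum of a finite stratification by smooth manifolds \cite{BCR}. Near each point of an open dense subset of $M^{2n}$, the map $x\mapsto\alpha_x$ stays in one stratum. We may therefore assume that $h$ and $G$ are constant and that $\xi_t,\lambda_t,\mu_t$ are smooth.

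We shall pass to smaller open dense subsets finitely many times, without further comment. In this way all ranks below are locally constant, and so is the sign of each $1-|\mu_t|$.

Let $\K$ and $\K_t$ be the real distributions that correspond to $K$ and $\ker\lambda_t$. Since $\lambda_t|_K\ne0$,
\begin{equation}\label{sum}
TM=\K+\K_t.
\end{equation}
We call $t\in G$ \emph{curved} if $|\mu_t|\ne1$, and \emph{convex} if $|\mu_t|<1$. By \eqref{At}, $t$ is curved when $\ker A_t=\K_t$, and convex when $\alpha^t$ is definite on $TM/\K_t$. Put
$$\beta_t=\beta_{\xi_t},\qquad\varphi_{ts}=\la d\xi_t,\xi_s\ra,\qquad\omega_t=i\lambda_t\wedge\bar\lambda_t.$$

\begin{lem}\label{forms}
Let $t\in G$ and let $\eta$ be a section of $N_*$.
\begin{enumerate}[(i)]
\item $\beta_t$ vanishes on $\K_t$, and $\beta_\eta$ vanishes on $\K$.
\item If $t$ is curved, then $\la d\xi_t,\eta\ra$ vanishes on $\K$.
\item If $t$ is curved and $s\ne t$, then $\varphi_{ts}$ vanishes on $\K_s$ and $\varphi_{ts}\wedge A_s=0$.
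\end{enumerate}
\end{lem}

\begin{proof}
(i) The tangent parts vanish by Proposition \ref{Spart} and \eqref{At}. For the normal parts, let $\zeta$ be a section of $N_0$. Since $H^\zeta=0$ and $\nabla$ preserves types, \eqref{cod} shows that $\la H(Y,\ov Z),\nabla^\perp_X\zeta\ra$ is symmetric in $X,Y\in V$. Take $Z\in K$ and apply Lemma \ref{sep}(b). It follows that the $(1,0)$ part of the real form $\la d\zeta,\xi_t\ra$ is a multiple of $\lambda_t$, so this form vanishes on $\K_t$.

Consequently $\la H_*(Y,\ov Z),\nabla^\perp_X\zeta\ra$ is symmetric in $X,Y$ by itself. For $X\in K$, this says that $\nabla^\perp_X\zeta$ has no component in $N_*\otimes\C$. This proves (i).

For the other two parts we use the following fact. Here $(K',G')$ is as in Lemma \ref{sep}.

\begin{fact}
Let $\varphi_s$, $s\in G'$, be real $1$-forms such that $\sum_s\varphi_s\otimes\alpha^s$ is a symmetric tensor on $K'\oplus\ov{K'}$. Then $\varphi_s=a_s\lambda_s$ on $K'$, where $a_s=\mu_s\bar a_s$. In particular, $a_s=0$ if $s$ is curved.
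\end{fact}

Indeed, let $X,Y,Z\in K'$. Comparing the values at $(X,Y,\ov Z)$ and $(Y,X,\ov Z)$, and using Lemma \ref{sep}(b), we get $\varphi_s=a_s\lambda_s$ on $K'$. Comparing the values at $(X,Y,\ov Z)$ and $(\ov Z,X,Y)$, we get
$$\sum_s(a_s-\mu_s\bar a_s)\,\lambda_s(Y)\,\lambda_s(X)\ov{\lambda_s(Z)}=0.$$
Lemma \ref{sep}(a) now gives the Fact.

(ii) Restrict $C_\eta$ to $K\oplus\ov K$. There $\nabla\alpha^\eta$ and $\alpha_*$ vanish by Proposition \ref{Spart}, and $\nabla^\perp\eta$ has no component in $N_0$ by (i). Thus $C_\eta=-\sum_s\la d\eta,\xi_s\ra\otimes\alpha^s$ on $K\oplus\ov K$, and the Fact applies.

(iii) First let $t\in G$ be arbitrary, and put $K'=K\cap\ker\lambda_t$. For $X,Y\in\ker\lambda_t$ and $Z\in K'$,
$$C_{\xi_t}(X,Y,\ov Z)=-\sum_{s\ne t}\varphi_{ts}(X)\lambda_s(Y)\ov{\lambda_s(Z)}.$$
Lemma \ref{sep}(b), with $U=\ker\lambda_t$, shows that
$$\varphi_{ts}|_V=a_{ts}\lambda_s+b_{ts}\lambda_t.$$
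Since $\varphi_{ts}=-\varphi_{st}$, we have $b_{ts}=-a_{st}$. Using (i) as before, $C_{\xi_t}=-\sum_{s\ne t}\varphi_{ts}\otimes\alpha^s$ on $K'\oplus\ov{K'}$. By the Fact, $a_{ts}=\mu_s\bar a_{ts}$ for all $s\ne t$.

Now let $t$ be curved. Then $a_{st}=0$, so $b_{ts}=0$ and $\varphi_{ts}$ vanishes on $\K_s$. The relation $a_{ts}=\mu_s\bar a_{ts}$ and \eqref{At} give $\varphi_{ts}\otimes\varphi_{ts}=|a_{ts}|^2\alpha^s$. Hence $\varphi_{ts}\wedge A_s=0$.
\end{proof}

Fix a curved index $t$. We say that an $E$-valued $2$-form is \emph{admissible} if it can be written as
$$\Omega=\sum_{s\ne t}\omega_s\otimes e_s+\Omega_*,\qquad\text{with }e_s\in E\ \text{ and }\ \Omega_*(\K,\cdot)=0.$$

\begin{lem}\label{adm}
If an admissible form vanishes on $\K_t\times\K_t$, then $\Omega_*$ and all the $e_s$ vanish.
\end{lem}

\begin{proof}
Restricting to $\K\cap\K_t$, we get $e_s=0$ from Lemma \ref{sep}(a). Then $\Omega_*$ vanishes on $\K_t\times\K_t$, and hence everywhere by \eqref{sum}.
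\end{proof}

The form $\beta_t$ has kernel exactly $\K_t$, so its image is a plane bundle $P_t\subset E$. By \eqref{curv} and Lemma \ref{forms}(i),
$$R^D=\sum_{s\in G}R_s+R_*,\qquad R_se=-\la e,\beta_s\ra\wedge\beta_s,\qquad R_*(\K,\cdot)=0,$$
and each $R_se$ is a multiple of $\omega_s$. If $s$ is curved, then $R_se=0$ exactly when $e\perp P_s$.

\begin{pro}\label{parallel}
For each curved $t$ we have $d^D\beta_t=0$, and $P_t$ is contained in a $D$-parallel subbundle $E_t\subset E$ on which $R^D=R_t$. The subbundles $E_t$ are mutually orthogonal.
\end{pro}

\begin{proof}
Let $\{\eta_a\}$ be an orthonormal frame of $N_*$. Equation \eqref{str} reads
\begin{equation}\label{dbeta}
d^D\beta_t=\sum_{s\ne t}\varphi_{ts}\wedge\beta_s+\sum_a\la d\xi_t,\eta_a\ra\wedge\beta_{\eta_a}.
\end{equation}
The right side is admissible by Lemma \ref{forms}. On sections $u,v$ of $\K_t$, the left side equals $-\beta_t([u,v])$. Take tangent parts. The first sum contributes nothing, by Lemma \ref{forms}(iii), and the second takes values in $\K^\perp$. So $A_t[u,v]$ lies in $\K^\perp\cap\K_t^\perp$, which is zero by \eqref{sum}. Thus $[u,v]\in\K_t$, and $d^D\beta_t$ vanishes on $\K_t\times\K_t$. By Lemma \ref{adm}, $d^D\beta_t=0$.

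Under the identification $\mathfrak{so}(E)=\Lambda^2E$, the form $R_t$ is a constant multiple of $\beta_t\wedge\beta_t$, so it is $d^D$-closed. By the Bianchi identity, $R'=R^D-R_t$ is $d^D$-closed as well. Note that $R'e$ is admissible for every $e\in E$.

Let $E^1=P_t$, and let $E^{i+1}$ be spanned by $E^i$ and the derivatives of its sections. We prove by induction that
\begin{equation}\label{ind}
D_uE^i\subset E^i\ \text{ for }u\in\K_t,\qquad\text{and}\qquad R'E^i=0.
\end{equation}
Throughout, $u,v$ are sections of $\K_t$ and $w$ is any vector field.

For $i=1$, the equation $d^D\beta_t=0$ gives $D_u(\beta_t(w))=\beta_t([u,w])\in P_t$. It also gives $R^D\wedge\beta_t=0$. Evaluating on $(u,v,w)$ yields $R'(u,v)\beta_t(w)=0$, so $R'P_t=0$ by Lemma \ref{adm}.

Assume \eqref{ind} for $i$, and let $e$ be a section of $E^i$. Differentiating $R'e=0$, we obtain
$$R'(u,v)D_we+R'(v,w)D_ue+R'(w,u)D_ve=0.$$
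The last two terms vanish by \eqref{ind}. Hence $R'D_we=0$ by Lemma \ref{adm}. Furthermore $R^D(u,w)e=R'(u,w)e=0$, so
$$D_uD_we=D_wD_ue+D_{[u,w]}e\in E^{i+1}.$$
This completes the induction.

The sequence $E^i$ stabilizes at a parallel subbundle $E_t$ with $R'E_t=0$. Let $s\ne t$ be curved. By Lemma \ref{adm}, $R_sE_t=0$, so $P_s\subset E_t^\perp$. Since $E_t^\perp$ is parallel, it contains $E_s$.
\end{proof}

When the plane $P_t$ is itself parallel, it gives a surface. Let $\pi_t:E\to P_t$ be the orthogonal projection.

\begin{lem}\label{surface}
Let $t$ be convex and assume that $E_t=P_t$. Then locally there is a submersion $F_t$ onto a surface $\Sigma_t\subset\R^3$ of positive Gauss curvature, whose differential is $\pi_t|_{TM}$ under an isometric identification of $P_t$ with $F_t^*T\Sigma_t$.
\end{lem}

\begin{proof}
On $P_t\oplus\R\xi_t$ define a metric connection by
$$\nabla'e=De-\la e,\beta_t\ra\xi_t\quad(e\in P_t),\qquad\nabla'\xi_t=\beta_t.$$
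It is flat, because $d^D\beta_t=0$ and $R^D=R_t$ on $P_t$. A parallel frame identifies this bundle with $\R^3$.

The form $\pi_t\circ df$ is $\nabla'$-closed. Indeed, $\pi_t$ is parallel, $d^D(df)=0$, and $A_t$ is symmetric. So it equals $dF_t$ for a map $F_t$ into $\R^3$. We have $\la dF_t,\xi_t\ra=0$ and
\begin{equation}\label{II}
\la dF_t(v),\beta_t(w)\ra=-\alpha^t(v,w).
\end{equation}
Hence $dF_t$ has kernel $\K_t$. The image of $F_t$ is a surface with unit normal $\xi_t$, and its second fundamental form is definite.
\end{proof}

We can now state the general form of Theorem B.

\begin{theorem}\label{general}
Let $f:M^{2n}\to\R^{2n+p}$ be a real K\"ahler submanifold. Assume that, at each point, every complex subspace consisting of nonpositive vectors has dimension at most $\nu$. Then each point of an open dense subset has a neighborhood that embeds holomorphically and isometrically in a product $\Sigma_1\times\dots\times\Sigma_j\times M'$. Here the $\Sigma_i\subset\R^3$ are surfaces of positive Gauss curvature, $M'$ is K\"ahler,
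$$j\ge4n-3p-6\nu,\qquad\dim_\C M'\le3(p-n)+6\nu,$$
and the complex codimension of the embedding is at most $(p-n+\nu)/2$.
\end{theorem}

\begin{proof}
\emph{Step 1: many indices are convex.} Since $\ker H$ consists of nonpositive vectors, $n-r\le\nu$. Proposition \ref{select} then gives
$$\dim K\ge4n-3h-3\nu,\qquad q=p-h\le p-n+\nu.$$
By \eqref{bis} and Proposition \ref{Spart}, for $X\in K$ we have
$$\B(X,Y)=\sum_{t\in G}(1-|\mu_t|^2)|\lambda_t(X)|^2|\lambda_t(Y)|^2-|S_0(X,Y)|^2.$$
So $X\in K$ is nonpositive if $\lambda_t(X)=0$ for all convex $t$. The set $G_1$ of convex indices therefore satisfies
$$|G_1|\ge\dim K-\nu\ge4n-3h-4\nu.$$

\emph{Step 2: most of the planes are parallel.} Let $L$ be the sum, over $t\in G_1$, of the orthogonal complements of $P_t$ in $E_t$. By Proposition \ref{parallel}, $R^DL=0$. Let $v=X+\ov X$ be a vector of $L\cap TM$, with $X\in V$. By \eqref{gauss}, for all $Y,W\in V$,
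$$\la R(Y,\ov Y)X,\ov W\ra=\la R(Y,\ov Y)v,\ov W\ra=-\la S_0(Y,X),\ov{S_0(Y,W)}\ra.$$
The two outer expressions are complex linear in $X$, so they agree on the complex span of all such $X$. Taking $W=X$, we see that this span consists of nonpositive vectors. Hence $\dim(L\cap TM)\le2\nu$, and $\dim L\le q+2\nu$. The set $G_2=\{t\in G_1:E_t=P_t\}$ thus satisfies
$$|G_2|\ge|G_1|-q-2\nu.$$

\emph{Step 3: most of the maps $F_t$ are holomorphic.} Let $t\in G_2$. By \eqref{II}, $\pi_t(V)$ is a complex line in $P_t\otimes\C$. Let $c_t\in P_t\otimes\C$ span the line orthogonal to it for the bilinear metric. Then $\la c_t,V\ra=0$, so
$$c_t=Y_t+n_t,\qquad Y_t\in V,\quad n_t\in N_0\otimes\C.$$
As $V$ is isotropic, $\la n_t,n_s\ra=\la c_t,c_s\ra$, and this is zero for $s\ne t$.

Let $G_3$ be the set of $t\in G_2$ with $\la n_t,n_t\ra=0$. Put $q_1=|G_2\setminus G_3|$, and let $q_2$ be the dimension of the span of the $n_t$ with $t\in G_3$. This span is isotropic. It is also orthogonal to the nondegenerate $q_1$-dimensional space spanned by the other $n_t$. Therefore
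$$q_1+2q_2\le q.$$
For $t\in G_3$ the vector $c_t$ is isotropic, so $\pi_t(V)=\C c_t$. This means that $F_t$ is holomorphic, for one of the two orientations of $\Sigma_t$.

\emph{Step 4: the remaining factor.} The projection $\pi'=I-\sum_{t\in G_3}\pi_t$ of $E$ is orthogonal and parallel. If $g$ and $g_t$ are the metrics of $M^{2n}$ and $\Sigma_t$, then
$$g':=g-\sum_{t\in G_3}F_t^*g_t=|\pi'\circ df|^2.$$
The first expression shows that $g'$ is Hermitian and has a closed fundamental form. The second shows that it is positive semidefinite, with kernel $\mathcal N=\{X\in V:\pi'X=0\}$.

The $c_t$ are linearly independent, and $\mathcal N$ contains every combination $\sum_{t\in G_3}x_tc_t$ with $\sum x_tn_t=0$. Hence
$$\dim\mathcal N\ge|G_3|-q_2\ge|G_2|-q\ge4n-3h-2q-6\nu\ge4n-3p-6\nu.$$

Let $X$ be a section of $\mathcal N$ and let $Z\in V$. Since $\alpha_0(X,\ov Z)=0$, we have $D_{\ov Z}X=\nabla_{\ov Z}X$. As $\pi'$ is parallel, $\nabla_{\ov Z}X\in\mathcal N$. So $\mathcal N$ is a holomorphic subbundle of $T^{1,0}M$. It is involutive because the fundamental form of $g'$ is closed. Locally it is therefore the kernel of a holomorphic submersion $F'$ onto a complex manifold $M'$, and $g'$ descends to a K\"ahler metric on $M'$.

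The map $\big((F_t)_{t\in G_3},F'\big)$ is holomorphic and isometric, and hence locally an embedding. We have $j=|G_3|$ and $\dim_\C M'=n-\dim\mathcal N$, which satisfy the stated bounds. The codimension is $|G_3|-\dim\mathcal N\le q_2\le q/2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Under either curvature hypothesis, Theorem \ref{general} applies with $\nu=0$.
\end{proof}

\begin{remark}
The embedding in Theorem B can have positive codimension. Consider the hypersurface $z_1+\dots+z_{n+1}=0$ of $(\Sp^2)^{n+1}$, in stereographic coordinates, for which $p=n+3$. Its second fundamental form in the product vanishes at the origin. There $\B(X,Y)$ is a positive multiple of $\sum_i|X_i|^2|Y_i|^2$, so both curvature hypotheses hold nearby. Vectors tangent to different factors of a Riemannian product would have disjoint supports. The hyperplane $\sum X_i=0$ has no such splitting, so the hypersurface is irreducible near the origin.
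\end{remark}

We finish with the sharpness of Theorem B. The product $(Q_3)^a\times(\Sp^2)^b\subset\R^{10a+3b}$ has positive Ricci curvature and positive holomorphic sectional curvature, with $n=3a+b$ and $p=4a+b$.

\begin{pro}\label{sharp}
Suppose that an open subset of $(Q_3)^a\times(\Sp^2)^b$ is immersed holomorphically and isometrically in a K\"ahler product $\Sigma_1\times\dots\times\Sigma_j\times M'$, where $\dim_\C\Sigma_i=1$. Then $\dim_\C M'\ge3a$.
\end{pro}

\begin{proof}
Write the immersion as $(w_1,\dots,w_j,w')$, and suppose that $\dim_\C M'<3a$. Near a generic point, the fibers of $w'$ have dimension greater than $b$. So there is a holomorphic vector field $X$ tangent to them whose value at the point has a nonzero component $X_0$ along one factor $Q_3$. Center all coordinates at this point. In suitable coordinates $z\in\C^3$, that factor has the K\"ahler potential
$$c\log\big(1+z\cdot\bar z+\tfrac14(z\cdot z)(\bar z\cdot\bar z)\big),\qquad c>0.$$

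Let $\phi$ be the sum of the standard potentials of the factors of $(Q_3)^a\times(\Sp^2)^b$, and let $\phi_i$ be a potential of $\Sigma_i$. Since the immersion is isometric and $Xw'=0$,
$$X\phi=\sum_i(Xw_i)\,(\partial\phi_i/\partial w_i)\circ w_i+(\text{a holomorphic function}).$$
Take formal Taylor series. The coefficient in $X\phi$ of each nonconstant antiholomorphic monomial lies in the space
$$\mathcal F=\sum_i(Xw_i)\,\C[[w_i]].$$
The $k$-jets of elements of $\mathcal F$ form a space of dimension at most $j(k+1)$.

Now substitute $\bar z=\tau u$, where $u\cdot u=0$, and set the other antiholomorphic variables equal to zero. Then $\phi$ becomes $c\log(1+\tau\,u\cdot z)$. Hence, for every $m\ge1$, the space $\mathcal F$ contains
$$X\big((u\cdot z)^m\big)=m\,(u\cdot X_0)(u\cdot z)^{m-1}+(\text{terms of higher order}).$$
As $u$ varies, these leading terms span the harmonic polynomials of degree $m-1$ in three variables, a space of dimension $2m-1$. So the $k$-jets of $\mathcal F$ form a space of dimension at least $(k+1)^2$. This is a contradiction for $k\ge j$.
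\end{proof}

\end{document}
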